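# The value 1 problem for leaktight automata, without factorization forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fijalkow, Gimbert and Oualhadj proved that the value 1 problem is decidable, and PSPACE-complete, for leaktight probabilistic automata. The known proofs rest on Simon's factorization forest theorem and Green's relations. We give a short elementary proof that uses neither. It is an induction on the number of pairwise disjoint rows of a transition matrix, with a pigeonhole argument at each end of the word. The same induction gives the polynomial space bound. It also reduces the exponent in the bound on the gap below 1 from doubly to singly exponential in the number of states.

## 1. Background and contribution

The *value 1 problem* asks whether a probabilistic automaton accepts words with probability arbitrarily close to 1. It is undecidable in general [3]. Fijalkow, Gimbert and Oualhadj [1] introduced *leaktight* automata and showed that, for them, the answer can be read from a finite *Markov monoid*.

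The difficulty lies in their lower bound lemma: for every word there is an element of the Markov monoid all of whose edges have probability at least $\eta$ under that word, where $\eta>0$ does not depend on the word.

**Previous proofs.** The proof in [1] proceeds in four steps:

1. Invoke Simon's factorization forest theorem [4].
2. Convert factorization trees into decomposition trees, following [5].
3. Bound the height of these trees using Green's relations.
4. Estimate probabilities by induction on the tree.

Polynomial space needs a further argument on the $\mathcal J$-order, adapted from Kirsten [6].

The simplest proof I know is in the journal version, written with Kelmendi [2]. It packages the first three steps as a theorem on $\sharp$-factorization trees of bounded height, which goes back to Simon, Colcombet and Toruńczyk. Both papers obtain $\eta=p^B$, where $p$ is the least positive transition probability and $B$ is doubly exponential in the number $n$ of states. In [1], $B=2^{3J^2}$ with $J=2^{2n^2}$. Fijalkow's later profinite approach [7] concerns a different question, namely which sequences of words the Markov monoid detects.

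**What is new.** We replace all four steps, and Kirsten's argument, by two short lemmas and one induction (Section 4). The only semigroup fact used is that every element of a finite monoid has an idempotent power. The induction gives $B=2^n3^{n^3}$, and Section 6 shows that $B$ must be at least exponential.

The earlier proofs estimate a long product only when all its factors map to the same idempotent, and Simon's theorem is needed to arrange this. Our Lemma 3 allows unrelated idempotents at the two ends and an arbitrary word between them, provided the number of disjoint rows does not drop. Such ends can be found by pigeonhole.

**What is borrowed.** The monoids, Lemma 1, the three-factor inequality that ends Lemma 3, and the deductions in Section 5 follow [1]. Everything we need from that paper is proved again here.

Our rank is Shannon's one-shot zero-error code size of a channel [8]. The matrices of rank 1 are Hajnal's scrambling matrices [9], and the pigeonhole step is modelled on Wolfowitz's argument for them [10]. Keeping only the two ends of a long product also underlies the "summaries" of Gimbert, Mascle and Totzke [11], who obtain singly exponential bounds for a flow problem using Green's relations.

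We use two external results, both only for the complexity statements:

- Nondeterministic polynomial space equals PSPACE (Savitch [12]).
- It is PSPACE-hard to decide whether a given list of complete deterministic automata accept a common word (Kozen [13]).

## 2. Definitions and statement

### Automata and leaks

A probabilistic automaton has a set $Q$ of $n$ states, an initial state $q_0$, a set $T$ of final states, and a stochastic matrix $M_a$ for each letter $a$ of a finite alphabet. For a word $w=a_1\cdots a_\ell$, put $M_w=M_{a_1}\cdots M_{a_\ell}$. The *value* is $\sup_w\sum_{t\in T}M_w(q_0,t)$. Let $p$ be the least positive entry of the matrices $M_a$.

A *relation* always means a set $u\subseteq Q\times Q$ all of whose *rows* $su=\{t:(s,t)\in u\}$ are nonempty. Relations are composed from left to right, and $Su=\bigcup_{s\in S}su$ for $S\subseteq Q$. A relation $e$ is *idempotent* if $ee=e$.

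The support of a stochastic matrix $M$ is a relation $[M]$, and $[MM']=[M][M']$. We write $[w]$ for $[M_w]$.

A *leak* is a sequence of words $w_j$ with idempotent supports, such that $M_{w_j}$ converges to a matrix $M$ and, for some states $r$ and $q$:

- $r$ is recurrent in the Markov chain $M$;
- $M_{w_j}(r,q)>0$ for all $j$;
- $r$ is not reachable from $q$ in $M$.

The automaton is *leaktight* if it has no leak.

### The Markov monoid

Let $e$ be an idempotent relation. Its *classes* are the bottom strongly connected components of the graph $e$, and their elements are the *$e$-recurrent* states. Since $e$ is transitive, every row of $e$ contains a class, and the row of a recurrent state is its own class. Define $e^\sharp$ by
$$
se^\sharp=\{t\in se: t\text{ is $e$-recurrent}\}.
$$
Thus $se^\sharp$ is the union of the classes contained in $se$.

The *Markov monoid* $G$ is the least set of relations that contains every $[w]$ and is closed under products and under $e\mapsto e^\sharp$ for idempotent $e$. A *value 1 witness* is a relation $u$ with $q_0u\subseteq T$.

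### The extended Markov monoid

A *pair* is $\mathbf u=(u,U)$, where $u\subseteq U$ are relations. Pairs multiply componentwise, and their number is at most
$$N=3^{n^2}.$$
Put $\langle w\rangle=([w],[w])$. For an idempotent pair $\mathbf e=(e,E)$, put $\mathbf e^\sharp=(e^\sharp,E)$.

Let $H_0$ be the monoid of all pairs $\langle w\rangle$. Let $H_{h+1}$ be the monoid generated by $H_0$ and the pairs $\mathbf e^\sharp$ with $\mathbf e\in H_h$ idempotent. Then $H_0\subseteq H_1\subseteq\cdots$, and the union $H$ is the *extended Markov monoid*.

The first components of the elements of $H$ form exactly $G$. They clearly lie in $G$, include every $[w]$, and are closed under products. They are also closed under $\sharp$: if $(e,U)\in H$ and $e$ is idempotent, an idempotent power of $(e,U)$ still has first component $e$.

An idempotent pair $(e,E)$ is a *leak witness* if it violates the following condition:
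$$
r\text{ is $e$-recurrent and }q\in rE\quad\Longrightarrow\quad r\in qe. \tag{1}
$$

### The theorem

**Theorem.** Put $\eta=p^B$, where $B=(2N)^n=2^n3^{n^3}$.

**(a)** In a leaktight automaton, for every word $w$ there is $u\in G$ such that $M_w(s,t)\ge\eta$ for all $(s,t)\in u$.

**(b)** A leaktight automaton has value 1 if $G$ contains a value 1 witness. Otherwise its value is at most $1-\eta$.

**(c)** The value 1 problem for leaktight automata is decidable and PSPACE-complete.

**(d)** An automaton is leaktight if and only if $H$ contains no leak witness. This can be decided in PSPACE.

In the terminology of [1], Lemma 1 below says that $G$ is *consistent*. Part (a) implies that $G$ is *complete*, because along any sequence of words some $u\in G$ is used infinitely often.

## 3. The easy direction

**Lemma 1.** For every $(u,U)\in H$ there are words $w_j$ with $[w_j]=U$ whose matrices converge to a matrix with support $u$.

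*Proof.* Let $K_U$ be the closure of $\{M_w:[w]=U\}$. It is compact, and $K_UK_V\subseteq K_{UV}$. We need a matrix in $K_U$ with support $u$. Such a matrix exists for each pair $\langle w\rangle$, and the property is preserved by products. It remains to treat $\sharp$.

Let $(e,E)$ be idempotent, and let $M\in K_E$ have support $e$. All positive powers of $M$ lie in $K_E$ and have support $e$. Let $M'\in K_E$ be the limit of a subsequence of these powers, and let $\delta$ be the least positive entry of $M$.

From any state, one step of $M$ leads to a recurrent state with probability at least $\delta$, and the set of recurrent states is never left. So $M^j(s,t)\le(1-\delta)^j$ when $t$ is not recurrent, which gives $[M']\subseteq e^\sharp$. Conversely, if $t\in se^\sharp$, then for all $j\ge1$,
$$
M^{j+2}(s,t)\ \ge\ M(s,t)\sum_{q\in te}M^j(t,q)\,M(q,t)\ \ge\ \delta^2 .
$$
Hence $[M']=e^\sharp$. ∎

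Applied to a leak witness, Lemma 1 produces a leak. Therefore **if the automaton is leaktight, then $H$ contains no leak witness.**

## 4. The lower bound

The *rank* $\operatorname{rk}(R)$ of a relation $R$ is the largest number of states whose rows are pairwise disjoint. It lies between 1 and $n$. The rank of a word is the rank of its support.

**Lemma 2.**

(i) If $u,R,v,W$ are relations with $uRv\subseteq W$, then $\operatorname{rk}(W)\le\operatorname{rk}(R)$. In particular, the rank of a word is at most the rank of any of its factors.

(ii) If an idempotent pair $(e,E)$ satisfies (1), then $e$ has at most $\operatorname{rk}(E)$ classes.

*Proof.* (i) Let $s_1W,\dots,s_kW$ be pairwise disjoint, and pick $t_i\in s_iu$. The sets $t_iRv\subseteq s_iW$ are pairwise disjoint. Since $v$ has no empty row, so are the sets $t_iR$.

(ii) It suffices to show that recurrent states in different classes have disjoint $E$-rows. Let $r,r'$ be $e$-recurrent and let $q\in rE\cap r'E$. By (1), $r'\in qe$, so $r'\in rEe\subseteq rE$. By (1) again, $r\in r'e$. So $r$ and $r'$ are in the same class. ∎

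Say that a pair $(u,U)$ *fits* a word $w$ *at cost* $c$ if
$$
U=[w]\qquad\text{and}\qquad M_w(s,t)\ge p^c\ \text{ for all }(s,t)\in u .
$$
A cost may always be increased. The identity pair fits the empty word at cost 0, and $\langle a\rangle$ fits the letter $a$ at cost 1. If $\mathbf u$ fits $x$ at cost $c$ and $\mathbf v$ fits $y$ at cost $d$, then $\mathbf u\mathbf v$ fits $xy$ at cost $c+d$.

The next lemma is the key step. It gives a condition under which the middle of a word costs nothing.

**Lemma 3.** Let $w=xzy$ have rank at least $k\ge1$. Let $\mathbf u=(u,U)$ fit $x$ at cost $c$, and let $\mathbf v=(v,V)$ fit $y$ at cost $d$. Let $\mathbf e=(e,E)$ and $\mathbf f=(f,F)$ be idempotent pairs with
$$\mathbf u\mathbf e=\mathbf u,\qquad \mathbf f\mathbf v=\mathbf v,$$
such that $e$ and $f$ each have at most $k$ classes. Then $\mathbf u\,\mathbf e^\sharp\langle z\rangle\,\mathbf f^\sharp\mathbf v$ fits $w$ at cost $c+d$.

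*Proof.* The second component is $UE[z]FV=U[z]V=[w]$, as required.

We first match the classes of $e$ with those of $f$. Since $u\,(e[z]f)\,v=u[z]v\subseteq[w]$, Lemma 2(i) shows that $e[z]f$ has $k$ pairwise disjoint rows. Every row of $e$ contains a class, so there are classes $C_1,\dots,C_k$ of $e$ for which the sets $C_i[z]f$ are pairwise disjoint. The $C_i$ are then distinct, so they are all the classes of $e$.

Each of the $k$ disjoint sets $C_i[z]f$ contains a class of $f$, and $f$ has at most $k$ classes. So $C_i[z]f$ contains exactly one class of $f$, say $D_i$. For $q\in C_i[z]$, the row $qf\subseteq C_i[z]f$ contains a class, which can only be $D_i$. Thus
$$
qf^\sharp=D_i\qquad\text{for every }q\in C_i[z]. \tag{2}
$$

Now let $(s,t)\in ue^\sharp[z]f^\sharp v$. Choose $r\in sue^\sharp$ with $t\in r[z]f^\sharp v$. Then $r\in sue=su$. Also $r$ is $e$-recurrent, so it lies in some $C_i$, and (2) gives $t\in D_iv$. By (2) again, *every* $q\in r[z]$ satisfies
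$$t\in qf^\sharp v\subseteq qfv=qv.$$
Therefore
$$
M_w(s,t)\ \ge\ M_x(s,r)\sum_{q\in r[z]}M_z(r,q)\,M_y(q,t)\ \ge\ p^{c+d}\sum_{q\in r[z]}M_z(r,q)\ =\ p^{c+d}.\qquad∎
$$

**Proposition 4.** If $H_n$ contains no leak witness, then every word is fitted by an element of $H_n$ at cost $(2N)^n$.

*Proof.* Put $c_h=(2N)^h-1$. We prove the following by induction on $h=0,\dots,n$:

> Every word that is empty or has rank greater than $n-h$ is fitted by an element of $H_h$ at cost $c_h$.

The case $h=n$ gives the proposition. The case $h=0$ concerns only the empty word. Assume the claim for some $h<n$, put $k=n-h$, and let $w$ have rank at least $k$. (This includes the empty word, whose rank is $n$.)

*Cutting into blocks.* Remove from $w$ its shortest nonempty prefix of rank at most $k$, and repeat for as long as possible. This gives
$$w=w_1\cdots w_\ell\,w',$$
where each *block* $w_i$ has rank at most $k$. The remainder $w'$ is empty or has rank greater than $k$. The same holds for each block with its last letter deleted. By induction, an element of $H_h$ fits $w'$ at cost $c_h$, and some $\mathbf g_i\in H_h$ fits $w_i$ at cost $c_h+1$.

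It suffices to fit $w_1\cdots w_\ell$ by an element of $H_{h+1}$ at cost $(2N-1)(c_h+1)$, because adding $c_h$ to this gives $c_{h+1}$. If $\ell<2N$, the product $\mathbf g_1\cdots\mathbf g_\ell$ does so. Assume $\ell\ge2N$.

*The left end.* Two of the $N+1$ products $\mathbf g_1\cdots\mathbf g_i$, for $0\le i\le N$, are equal. Let their indices be $i<j$. Put $x=w_1\cdots w_i$ and $\mathbf u=\mathbf g_1\cdots\mathbf g_i$, and let $\mathbf e=(e,E)\in H_h$ be an idempotent positive power of $\mathbf g_{i+1}\cdots\mathbf g_j$. Then $\mathbf u\mathbf e=\mathbf u$, and $\mathbf u$ fits $x$ at cost $(N-1)(c_h+1)$. The relation $E$ is the support of a word that has $w_j$ as a factor. By Lemma 2, $\operatorname{rk}(E)\le k$ and $e$ has at most $k$ classes.

*The right end.* Apply the same argument to the products $\mathbf g_{i+1}\cdots\mathbf g_\ell$, for $\ell-N\le i\le\ell$. It gives a suffix $y$ of $w_1\cdots w_\ell$ made of fewer than $N$ blocks, and a pair $\mathbf v\in H_h$ that fits $y$ at cost $(N-1)(c_h+1)$. It also gives an idempotent $\mathbf f=(f,F)\in H_h$ such that $\mathbf f\mathbf v=\mathbf v$ and $f$ has at most $k$ classes.

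*Joining the ends.* Since $\ell\ge 2N$, we can write $w_1\cdots w_\ell=xzy$. This word is a factor of $w$, so its rank is at least $k$. By Lemma 3, the pair $\mathbf u\,\mathbf e^\sharp\langle z\rangle\,\mathbf f^\sharp\mathbf v\in H_{h+1}$ fits it at cost $(2N-2)(c_h+1)$. ∎

## 5. Proof of the theorem

**(a)** A leaktight automaton has no leak witness in $H$, by Section 3. Apply Proposition 4 and take the first component.

**(b)** If $G$ contains a value 1 witness, Lemma 1 gives words whose acceptance probabilities tend to 1.

Conversely, suppose that some word $w$ is accepted with probability greater than $1-\eta$. Take $(u,U)\in H_n$ fitting $w$ at cost $B$. Each $t\in q_0u$ has $M_w(q_0,t)\ge\eta$, so it must be final. Hence $u$ is a value 1 witness.

**(c)** By the proof of (b), the value is 1 exactly when some element of $H_n$ has a value 1 witness as its first component.

Consider the following nondeterministic procedure $\mathrm{Guess}(h)$. It starts with the identity pair, multiplies it on the right by any finite number of factors, and returns the result. Each factor is chosen in one of two ways:

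- take $\langle a\rangle$ for some letter $a$; or
- if $h>0$, obtain $\mathbf e$ from $\mathrm{Guess}(h-1)$, check that it is idempotent, and take $\mathbf e^\sharp$.

The possible outputs are exactly the elements of $H_h$. Running $\mathrm{Guess}(n)$ needs $n+1$ stack frames, each storing a bounded number of pairs of $O(n^2)$ bits. By Savitch's theorem, the problem is in PSPACE.

For hardness, take complete deterministic automata over a common alphabet. Form their disjoint union and add a new non-final initial state. On every letter, this state moves to one of the old initial states, chosen uniformly. A word $aw$ is accepted with probability equal to the fraction of the automata that accept $w$. So the value is 1 exactly when they accept a common word.

This automaton is leaktight. It has only finitely many matrices $M_w$, so a leak would satisfy $M=M_{w_j}$ for large $j$. Then $M(r,q)>0$, and the recurrent state $r$ would be reachable from $q$. Kozen's theorem now gives PSPACE-hardness.

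**(d)** If the automaton is leaktight, then $H$, and hence $H_n$, contains no leak witness. We show that if $H_n$ contains no leak witness, then the automaton is leaktight. The three conditions are then equivalent, and the one on $H_n$ is decidable in PSPACE using $\mathrm{Guess}(n)$ and Savitch's theorem.

Suppose that $H_n$ contains no leak witness but $(w_j)$, $M$, $r$, $q$ form a leak. By Proposition 4, after passing to a subsequence, one pair $(u,E)\in H_n$ fits every $w_j$ at cost $B$. Then $E$ is idempotent, $q\in rE$, and $u\subseteq[M]\subseteq E$.

Let $(e,E)\in H_n$ be an idempotent power of $(u,E)$, and pick an $e$-recurrent state $r'\in re$. Every edge of $e$ comes from a path in $M$. Since $r$ is recurrent in $M$, there is a path in $M$ from $r'$ back to $r$. As $E$ is transitive and contains $[M]$, we get $q\in r'E$. By (1), $r'\in qe$. So $M$ has a path from $q$ through $r'$ to $r$, contradicting the definition of a leak. ∎

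**Remark.** The journal version [2] counts only those leaks in which $[M]$ is idempotent and $q$ is also recurrent. This defines the same class of automata. Indeed, by (d), any leak gives a leak witness. In a violation of (1), we may replace $q$ by a recurrent state of $qe$. Lemma 1 then gives a leak of the restricted kind.

## 6. The exponent must be exponential

This section is not needed for the theorem. It shows that $B$ cannot be made smaller than $2^{\Omega(n)}$.

**Proposition 5.** For every $m\ge1$ there is a leaktight automaton with $2m+4$ states and $p=1/(m+1)$ whose value is
$$1-\frac{2^{-(2^m-1)}}{m+1}.$$

*Proof.* The states are $q_0$, a state $\gamma$, two sinks $\top$ and $\bot$, and the states $(i,b)$ for $1\le i\le m$ and $b\in\{0,1\}$. The final states are $\top$ and all $(i,b)$. The letters $a_1,\dots,a_m$ act as follows.

- From $q_0$, every letter moves uniformly to one of $\gamma,(1,0),\dots,(m,0)$.
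- From $\gamma$, every letter moves to $\gamma$ or $\top$, each with probability $1/2$.
- The letter $a_j$ sends $(j,0)$ to $(j,1)$, sends $(i,1)$ to $(i,0)$ for $i<j$, and fixes $(i,b)$ for $i>j$. It sends all other states $(i,b)$ to $\bot$.

A nonempty word avoids $\bot$ exactly when its letters after the first spell successive increments of an $m$-bit counter starting at zero. The number $\ell$ of increments can be anything from 0 to $2^m-1$, and the word is then rejected with probability $2^{-\ell}/(m+1)$. Every other word is rejected with probability at least $1/(m+1)$. This gives the stated value.

In a leak, the positive numbers $M_{w_j}(r,q)$ tend to 0. Here this forces $|w_j|\to\infty$ and $r\in\{q_0,\gamma\}$, since runs from all other states are deterministic. But then column $r$ of the limit matrix is zero, so $r$ is not recurrent. Hence there is no leak. ∎
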